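\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\eps}{\varepsilon}
\setlist{nosep}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Complexity and approximation of lot sizing in assembly systems with stationary costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study uncapacitated dynamic lot sizing in assembly systems over $T$ periods. Setup and echelon holding costs do not depend on time, and only the end item has external demand. The model dates from 1973, and its complexity has been a long-standing open question. We prove that it is strongly NP-hard. This holds with two levels and one unit of demand in every period, so the result also covers finite-horizon joint replenishment with constant demand. The proof splits each component's schedule at a designated period into a prefix and a suffix, indexed by their order counts. All optimal states batched at one period have the same rational key. The number of end-item setups then equals the size of a union of cyclic groups, which can encode a maximum cut. We also give approximation schemes, where the previous guarantee for general assembly trees was a factor of two. The scheme is polynomial for two levels and arbitrary demand, efficient polynomial for any tree whose demands lie within a fixed ratio, and quasi-polynomial for any tree and arbitrary demand. No fully polynomial scheme exists unless $\mathrm P=\mathrm{NP}$.
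\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Many products are assembled from components that are themselves made in lots. Each item has its own balance between setup and holding costs, but its lot sizes also determine the demand for its components. In an assembly system, every component is used in exactly one other item, and customers buy only the end item. We study the cheapest way to meet a known demand sequence in such a system, without capacities or backlogging. This is the basic lot-sizing problem of material requirements planning.

The single-item and serial cases are polynomially solvable \citep{wagner1958,zangwill1969,love1972}. \citet{crowston1973} gave a dynamic program for assembly trees whose running time is exponential in the horizon, and \citet{afentakis1984} developed a branch-and-bound method. \citet{arkin1989} proved hardness for joint replenishment and distribution systems, where each item can have its own demand pattern. That freedom is absent in an assembly system. Early claims that the assembly problem is polynomially solvable were not sustained \citep{bussieck1998}. \citet{levi2006} record its NP-hardness as an open question and give a $2$-approximation; see also \citet{roundy1993}. We know of no later resolution and no better guarantee for general assembly trees.

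Related questions have been studied for joint replenishment with constant demand. \citet{segev2014} and \citet{nonner2013} give approximation schemes for the finite-horizon model. \citet{schulz2011} and \citet{cohen2018} prove hardness results for periodic models, in which each item is required to repeat a single cycle length. Restricting each item to very few candidate cycles and letting items interact through divisibility is an idea from those two papers. Their results do not cover arbitrary schedules on an explicitly listed horizon.

Our main result is that the assembly problem is strongly NP-hard, even with two levels, stationary costs, and unit demand. One step, as presented here, resembles the single-item method of \citet{papadopoulos2026}. That method designates a period, describes the plan on either side by count-indexed prefix and suffix tables, and batches all states at that period according to a key. We form a similar batch for all components together. A component with $k$ orders, one in period $t$ and $j$ before it, holds at least
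\begin{equation}\label{eq:intro}
 F(t,j)+F(T-t,k-j)
\end{equation}
units of stock in total, where $F$ is a table common to all components. A strict Monge inequality shows that, on a sufficiently long polynomial horizon, all optimal states at $t$ have the same key $j/k$. Two components with $k$ and $k'$ orders can therefore share exactly $\gcd(k,k')$ end-item setups. Each component is given two equally cheap counts, and an elementary sieve makes their common divisors represent a graph. Here the batch serves a reduction, so the matrix-searching routines of that paper are not needed.

We complement the hardness result with three approximation schemes. For two levels and arbitrary demand, a $(1+\eps)$-approximation takes $T^{O(1/\eps^3)}$ times a polynomial in the input length. For arbitrary trees, the factor is $2^{(\eps^{-1}\log(T+2))^{O(1/\eps)}}$. It becomes independent of $T$ when all demands lie within a fixed ratio. Each scheme introduces a sparse set of boundary periods at which a group of items must all order, and solves the intervals between them exactly.

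Section~\ref{sec:model} states the model and reduces it to nested schedules. Section~\ref{sec:hard} proves strong NP-hardness, and Section~\ref{sec:approx} develops the approximation schemes. Section~\ref{sec:special} discusses consequences and limits. Section~\ref{sec:conclusion} concludes.

\section{Problem definition and properties of optimal solutions}\label{sec:model}
\subsection{Items, echelon stock, and costs}
Items $0,1,\ldots,N$ form a tree rooted at the end item $0$. Item $i\geq1$ is used only in its \emph{successor} $\sigma(i)$, at one unit per unit. The system has \emph{two levels} if $\sigma(i)=0$ for all $i\geq1$. Periods are $0,\ldots,T-1$, and the end item has demand $d_t$ in period $t$. Let $x_{it}\geq0$ denote production, and put
\[
 D(t)=\sum_{u<t}d_u,\qquad X_i(t)=\sum_{u\leq t}x_{iu}.
\]
The echelon stock of item $i$ after period $t$ is $X_i(t)-D(t+1)$. The problem is
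\begin{align}
 \min\quad&\sum_{i=0}^{N}\sum_{t=0}^{T-1}\Bigl(K_i\,\mathbf 1[x_{it}>0]+h_i\bigl(X_i(t)-D(t+1)\bigr)\Bigr),\label{eq:obj}\\
 \text{subject to}\quad&X_0(t)\geq D(t+1),\qquad X_i(t)\geq X_{\sigma(i)}(t)\quad(i\geq1),\qquad 0\leq t<T.\label{eq:cons}
\end{align}

\begin{assumption}[Stationary costs]\label{ass:cost}
The setup costs $K_i$ and echelon holding costs $h_i$ are positive integers independent of $t$. Demands are nonnegative integers, and $d_0>0$.
\end{assumption}
The last condition loses nothing, since production before the first positive demand can be postponed. The conventional holding cost of an item is the sum of the echelon costs in its subtree.

\subsection{Notation and computational model}
The input lists all $T$ demands, and numbers are written in binary. We write $|I|$ for its length and $\OPT$ for the optimal cost.

A \emph{schedule} is a set $S\subseteq\{0,\ldots,T-1\}$ containing $0$. Its elements are \emph{orders}. They divide the horizon into $|S|$ \emph{cycles}, each running from an order to just before the next order or to the end. Define
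\[
 S^-(t)=\max\{s\in S:s\leq t\},\qquad S^+(t)=\min\{s\in S\cup\{T\}:s>t\},
\]
and
\begin{equation}\label{eq:H}
 H(S)=\sum_{t=0}^{T-1}d_t\bigl(t-S^-(t)\bigr).
\end{equation}
Adding an order never increases $H$. A family $(S_i)$ is \emph{nested} if $S_i\subseteq S_{\sigma(i)}$ for all $i\geq1$.

\subsection{Nested schedules}
The following property is classical \citep{love1972,crowston1973}. We give a proof because every later argument uses this exact form.

\begin{lemma}[Nested optimum]\label{lem:nested}
$\OPT$ is the minimum over nested families of
\begin{equation}\label{eq:nested}
 \sum_{i=0}^{N}\bigl(K_i|S_i|+h_iH(S_i)\bigr).
\end{equation}
Every nested family yields a feasible plan of at most this cost.
\end{lemma}
\begin{proof}
For a nested family, set $X_i(t)=D(S_i^+(t))$. This plan satisfies~\eqref{eq:cons} and produces item $i$ only in periods of $S_i$. Demand $d_u$ belongs to its echelon stock exactly when $S_i^-(u)\leq t<u$. Its total echelon stock is therefore $H(S_i)$.

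Conversely, take a feasible plan, and let $P_i$ be the production periods of item $i$. Each $P_i$ contains $0$. Set $S_0=P_0$ and, moving away from the root,
\[
 S_i=\{S_{\sigma(i)}^+(p-1):p\in P_i\}\setminus\{T\}.
\]
The family is nested and $|S_i|\leq|P_i|$. It suffices to show that $X_i(t)\geq D(S_i^+(t))$ for all $i,t$.

Let $p=P_i^+(t)$, so that $X_i(t)=X_i(p-1)$. For the root, $X_0(p-1)\geq D(p)$ is the claim. For $i\geq1$, induction gives
\[
 X_i(p-1)\geq X_{\sigma(i)}(p-1)\geq D(s),\qquad s=S_{\sigma(i)}^+(p-1).
\]
Since $s>t$ and $s\in S_i\cup\{T\}$, we have $s\geq S_i^+(t)$.
\end{proof}
In particular, deciding whether $\OPT$ is at most a given budget is in NP.

\section{Strong NP-hardness}\label{sec:hard}
Throughout this section, the system has two levels and $d_t=1$ for every $t$.

\subsection{Count-indexed prefix and suffix tables}
A cycle of length $\ell$ contributes $c(\ell)=\ell(\ell-1)/2$ to $H$. Let $F(\tau,k)$ be the minimum of $\sum_{j=1}^k c(\ell_j)$ over positive integers $\ell_1,\ldots,\ell_k$ with sum $\tau$. Set $F(0,0)=0$, and give infeasible states the value $+\infty$. A schedule is \emph{balanced} if $H(S)=F(T,|S|)$.

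The cycle-cost matrix $c(b-a)$ is Monge, because $c$ is convex. We use the strict inequality
\begin{equation}\label{eq:monge}
 c(\ell-1)+c(\ell'+1)<c(\ell)+c(\ell')\qquad(\ell\geq\ell'+2).
\end{equation}

\begin{lemma}[Table values]\label{lem:table}
Let $1\leq k\leq\tau$. A sequence of $k$ lengths with sum $\tau$ attains $F(\tau,k)$ exactly when every length is $\lfloor\tau/k\rfloor$ or $\lceil\tau/k\rceil$. Moreover,
\begin{equation}\label{eq:table}
 0\leq F(\tau,k)-\Bigl(\frac{\tau^2}{2k}-\frac{\tau}{2}\Bigr)\leq\frac k8.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:monge}, the lengths in a minimizer differ by at most one. Write $\tau=ka+r$ with $0\leq r<k$. Such a sequence has $r$ lengths $a+1$ and $k-r$ lengths $a$, in any order. The sum of their squares is $\tau^2/k+r(k-r)/k$, and $0\leq r(k-r)/k\leq k/4$.
\end{proof}

\subsection{Batching states by a designated period}
Fix a period $t$. A \emph{state} $(k,j)$, with $0\leq j<k$, describes a schedule with $k$ orders, one at $t$ and exactly $j$ before $t$. The prefix and suffix can be optimized separately, so the least value of $H$ for this state is~\eqref{eq:intro}. Call the state \emph{tight at $t$} if
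\[
 F(t,j)+F(T-t,k-j)=F(T,k).
\]
Equivalently, some balanced schedule realizes it. The \emph{key} of the state is the rational number $j/k$.

\begin{lemma}[One key per batch]\label{lem:key}
Let $T\geq2M^3$, and consider states with $k\leq M$. All such states that are tight at the same period have the same key. In addition, $\{\lfloor jT/k\rfloor:0\leq j<k\}$ is a balanced schedule with $k$ orders.
\end{lemma}
\begin{proof}
If $(k,j)$ is tight at $t$, then $t$ is a sum of $j$ cycle lengths, each within one of $T/k$. Hence $|t-jT/k|<M$. If $(k',j')$ is also tight at $t$, then
\[
 \Bigl|\frac jk-\frac{j'}{k'}\Bigr|<\frac{2M}{T}\leq\frac1{M^2}.
\]
Distinct fractions with denominators at most $M$ differ by at least $1/M^2$, so the keys agree. The cycles of the displayed schedule have lengths $\lfloor T/k\rfloor$ or $\lceil T/k\rceil$, and Lemma~\ref{lem:table} applies.
\end{proof}

For counts $k_1,\ldots,k_N$, define
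\begin{equation}\label{eq:U}
 U(k_1,\ldots,k_N)=\Bigl|\bigcup_{i=1}^{N}\{j/k_i:0\leq j<k_i\}\Bigr|.
\end{equation}
The $i$th set is the cyclic subgroup of $\mathbb Q/\mathbb Z$ of order $k_i$. Two of these sets have $\gcd(k_i,k_{i'})$ elements in common.

\begin{proposition}[Exact setup count]\label{prop:union}
Let $k_1,\ldots,k_N\leq M$ and $T\geq2M^3$. The minimum of $|S_1\cup\cdots\cup S_N|$ over balanced schedules with $|S_i|=k_i$ is $U(k_1,\ldots,k_N)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:key}, each period in the union has a well-defined key. Every fraction in~\eqref{eq:U} occurs as a key, which gives the lower bound. In the explicit schedules of that lemma, the period of an order depends only on its key. These schedules attain the bound.
\end{proof}

\paragraph{Why more orders can mean fewer setups.}
Suppose one component may use three or four orders and another may use five or six. Then $U(3,5)=7$, $U(3,6)=6$, and $U(4,5)=U(4,6)=8$. The best choice gives the second component its larger count, because only then can it reuse all periods of the first. The reduction builds a graph from interactions of this kind.

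\subsection{Components with two optimal counts}
\begin{lemma}[Binary choice]\label{lem:two}
Let $m\geq1$, $T\geq(m+2)^2$, and $\Delta_m=F(T,m)-F(T,m+1)$. Then $\Delta_m$ is a positive integer. The minimizers of $\Delta_m|S|+H(S)$ are exactly the balanced schedules with $m$ or $m+1$ orders.
\end{lemma}
\begin{proof}
By~\eqref{eq:table},
\[
 \Delta_m=\frac{T^2}{2m(m+1)}+\eta,\qquad|\eta|\leq\frac{m+1}{8}.
\]
Thus the integer $\Delta_m$ is positive. Put $g(k)=\Delta_mk+F(T,k)$, so that $g(m)=g(m+1)$. For any other $k\in\{1,\ldots,T\}$, \eqref{eq:table} gives
\[
 g(k)-g(m)\geq(k-m)\left(\frac{T^2(k-m-1)}{2km(m+1)}+\eta\right)-\frac m8.
\]
The integers $k-m$ and $k-m-1$ are nonzero and have the same sign. Also $|k-m-1|/k\geq1/(m+2)$. The fraction in parentheses therefore has absolute value at least $T^2/(2(m+2)^3)\geq(m+2)/2$. It follows that
\[
 g(k)-g(m)\geq\frac{m+2}{2}-\frac{m+1}{8}-\frac m8>0.\qedhere
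\]
\end{proof}

\subsection{Encoding a graph in the counts}
We use two standard facts \citep{hardy1979}. The interval $[x,2x]$ contains $\Omega(x/\log x)$ primes. An integer $x$ has $x^{o(1)}$ divisors.

\begin{lemma}[Prescribed common divisors]\label{lem:sieve}
Let $G$ be a simple graph on $\{1,\ldots,n\}$ with maximum degree at most three, where $n$ exceeds an absolute constant. In polynomial time, one can compute an integer $Q\geq n^6$, distinct primes $p_{uv}\in[Q,Q+n^4]$ indexed by the ordered pairs of adjacent vertices, and positive integers $m_v<n^{43}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\gcd(m_u,m_v+1)=p_{uv}$ whenever $u$ and $v$ are adjacent;
\item for $u\neq v$ and $a,b\in\{0,1\}$, we have $\gcd(m_u+a,m_v+b)\leq2n^3$ unless $u,v$ are adjacent and $a\neq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $[n^6,2n^6]$ into $n^2$ intervals of length $n^4$. One of them contains at least $3n$ primes. Let $Q$ be its left endpoint, and choose the $p_{uv}$ from it. Call the chosen primes \emph{special}.

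We select $m_1,\ldots,m_n$ in order. For vertex $v$, let $R_v=4\prod_{u\sim v}p_{vu}p_{uv}$, where $u\sim v$ denotes adjacency. By the Chinese remainder theorem, there is $c_v\in[0,R_v)$ with
\[
 c_v\equiv2\pmod4,\qquad c_v\equiv0\pmod{p_{vu}},\qquad c_v\equiv-1\pmod{p_{uv}}\qquad(u\sim v).
\]
The candidates are $m=c_v+R_vy$ for $1\leq y\leq n^6$. Since $R_v\leq256n^{36}$, all candidates are below $n^{43}$. We require three further conditions.
\begin{enumerate}[label=(\alph*)]
\item A special prime divides $m(m+1)$ only if it divides $R_v$, and in that case its square does not divide $m(m+1)$.
\item If $u<v$ is adjacent to $v$, no prime factor of $m_u(m_u+1)$ that is coprime to $R_v$ divides $m(m+1)$.
\item If $u<v$, no divisor $\delta>n^3$ of $m_u$ or $m_u+1$ that is coprime to $R_v$ divides $m$ or $m+1$.
\end{enumerate}

\emph{A candidate exists.} Suppose condition~(b) involves $s$ primes, with product $P$. They are odd, and $P\leq n^{258}$. Thus $s=O(\log n)$. The number $3^s$ counts the divisors of $P^2$, so it is $n^{o(1)}$. For $e\mid P$ with $s'$ prime factors, the condition $e\mid m(m+1)$ specifies $2^{s'}$ residue classes of $y$ modulo $e$. By inclusion--exclusion, the number of candidates satisfying~(b) is at least
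\[
 n^6\prod_{p\mid P}\Bigl(1-\frac2p\Bigr)-3^s\geq\frac{n^6}{2s+1}-3^s=\Omega\Bigl(\frac{n^6}{\log n}\Bigr).
\]
The inequality holds because the $j$th smallest odd prime is at least $2j+1$.

Condition~(a) excludes at most two residue classes of $y$ modulo each special prime. These primes are at least $n^6$, so at most $6n$ candidates are lost. Condition~(c) involves $n^{1+o(1)}$ divisors $\delta$. Each excludes at most $2(n^6/\delta+1)\leq2(n^3+1)$ candidates, for a total of $n^{4+o(1)}$. Some candidate therefore satisfies all three conditions. All numbers are polynomial in $n$, so exhaustive search finds one. Take it as $m_v$.

\emph{The divisors are as claimed.} By the congruences and~(a), the prime $p_{uv}$ divides $m_u$ and $m_v+1$, each to the first power. It divides no other number of the form $m_w$ or $m_w+1$. None of these numbers is divisible by four. Fix $u<v$ and let $g=\gcd(m_u+a,m_v+b)$.

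If $u\sim v$ and $a\neq b$, one of the two numbers is odd, so $g$ is odd. By~(b), every prime factor of $g$ divides $R_v$ and is therefore special. Hence $g=p_{uv}$ when $a=0$, and $g=p_{vu}$ when $a=1$. This proves~(i).

In every other case, $g$ has no special prime factor. Then $g$ equals $\delta$ or $2\delta$, with $\delta$ coprime to $R_v$. Condition~(c) gives $\delta\leq n^3$, proving~(ii).
\end{proof}

For $a\in\{0,1\}^n$, let $\cut(a)$ count the edges $uv$ with $a_u\neq a_v$. Write $U(a)=U(m_1+a_1,\ldots,m_n+a_n)$ and $m_\Sigma=\sum_vm_v$.

\begin{lemma}[Setups and cuts]\label{lem:cut}
For every $a\in\{0,1\}^n$,
\[
 \bigl|U(a)-m_\Sigma+Q\cut(a)\bigr|\leq3n^5.
\]
\end{lemma}
\begin{proof}
Put $k_v=m_v+a_v$, and note that $\cut(a)\leq3n/2$. The size of a union is at least the sum of the sizes minus the pairwise intersections. Lemma~\ref{lem:sieve} gives
\[
 U(a)\geq\sum_vk_v-\sum_{u<v}\gcd(k_u,k_v)\geq m_\Sigma-(Q+n^4)\cut(a)-n^5.
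\]
For the upper bound, consider a cut edge with $a_u=0$ and $a_v=1$. The $p_{uv}-1$ fractions $j/p_{uv}$ with $0<j<p_{uv}$ lie in the key sets of both $u$ and $v$. Different cut edges give disjoint sets of fractions. Thus
\[
 U(a)\leq m_\Sigma+n-(Q-1)\cut(a).
\]
Both error terms are at most $3n^5$.
\end{proof}

\subsection{The reduction, correctness, and size}
\begin{theorem}[Main hardness result]\label{thm:hard}
Deciding whether~\eqref{eq:obj}--\eqref{eq:cons} has a plan within a given budget is strongly NP-complete. This remains true with two levels, stationary costs, and $d_t=1$ in every period.
\end{theorem}
\begin{proof}
It is NP-complete to decide whether a graph of maximum degree three has a cut with at least $\gamma$ edges \citep{yannakakis1978}. Add isolated vertices until Lemma~\ref{lem:sieve} applies and $n>6$. Set
\[
 M=n^{43},\qquad T=2M^3,\qquad W=3T^3.
\]
Create one component for each vertex $v$, and choose
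\[
 K_v=W\Delta_{m_v},\qquad h_v=W,\qquad K_0=T^2,\qquad h_0=1.
\]
Lemmas~\ref{lem:key} and~\ref{lem:two} apply, because $m_v+1\leq M$. Put $g_v=\Delta_{m_v}m_v+F(T,m_v)$ and $U^*=\min_aU(a)$.

Component $v$ costs exactly $Wg_v$ if its schedule is balanced with $m_v$ or $m_v+1$ orders. By Lemma~\ref{lem:two} and integrality, it otherwise costs at least $W(g_v+1)$. Every schedule satisfies $0\leq H(S_0)<T^2$, so the end item always costs less than $W$. Hence, in an optimal nested family, every component costs $Wg_v$. Proposition~\ref{prop:union} then gives $|S_0|\geq U^*$. It also provides such a family with $|S_0|=U^*$. Therefore
\begin{equation}\label{eq:opt}
 T^2U^*\leq\OPT-W\sum_vg_v<T^2(U^*+1).
\end{equation}

Let $U_0=m_\Sigma-Q\gamma+3n^5$. If some cut has at least $\gamma$ edges, Lemma~\ref{lem:cut} gives $U^*\leq U_0$. Otherwise it gives
\[
 U^*\geq m_\Sigma-Q\gamma+Q-3n^5>U_0,
\]
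since $Q\geq n^6>6n^5$. By~\eqref{eq:opt}, the required cut exists exactly when
\[
 \OPT\leq W\sum_vg_v+T^2(U_0+1)-1.
\]
The horizon, all costs, and this budget are bounded by a polynomial in $n$ and are computable in polynomial time. Membership in NP follows from Lemma~\ref{lem:nested}.
\end{proof}

\begin{corollary}[No fully polynomial scheme]\label{cor:fptas}
Unless $\mathrm P=\mathrm{NP}$, the problem has neither a pseudo-polynomial algorithm nor a fully polynomial approximation scheme, even under the restrictions of Theorem~\ref{thm:hard}.
\end{corollary}
\begin{proof}
On the constructed instances, all data and the optimum are integers bounded by a polynomial in $n$. Either kind of algorithm would compute the optimum in polynomial time.
\end{proof}

\section{Approximation schemes}\label{sec:approx}
Demands are now arbitrary. Fix an integer $q\geq2$, let $\eps=1/q$, and let $(S_i^*)$ be an optimal nested family. We use two standard single-item computations. A schedule minimizing $\rho|S|+H(S)$, or minimizing $H(S)$ subject to a bound on $|S|$, can be found in polynomial time by dynamic programming \citep{wagner1958,aggarwal1993}. The allowed order periods may be restricted to any given set.

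\subsection{Two levels}
Components with few orders can be scheduled individually. The remaining components can afford to order together at regular intervals. A similar separation of frequent and rare items underlies the constant-demand schemes of \citet{segev2014} and \citet{nonner2013}.

\begin{theorem}[Two-level scheme]\label{thm:two}
For a two-level system with arbitrary demand, a plan of cost at most $(1+3\eps)\OPT$ can be found in $T^{O(q^3)}|I|^{O(1)}$ time.
\end{theorem}
\begin{proof}
Each $S_i^*$ with $i\geq1$ is a cheapest schedule for component $i$ among the subsets of $S_0^*$. We may assume that components with equal ratios $K_i/h_i$ use equal schedules. Adding the optimality inequalities of two components gives
\[
 \Bigl(\frac{K_j}{h_j}-\frac{K_i}{h_i}\Bigr)\bigl(|S_i^*|-|S_j^*|\bigr)\geq0.
\]
Let $k_0=|S_0^*|$. Call component $i$ \emph{rare} if $|S_i^*|\leq\eps^2k_0$, and \emph{frequent} otherwise. The rare components form a suffix of the list sorted by ratio. We try all choices of $k_0$ and of this suffix, and analyze the correct one.

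For each integer $j\geq0$ with $(1+\eps)^j\leq(1+\eps)\eps^2k_0$, compute a schedule $A_j$ minimizing $H$ among those with at most $(1+\eps)^j$ orders. Give each rare component its cheapest $A_j$. The least $j$ with $(1+\eps)^j\geq|S_i^*|$ is available, so the component's cost grows by a factor of at most $1+\eps$. Summing the geometric series gives
\begin{equation}\label{eq:rare}
 \Bigl|\bigcup_jA_j\Bigr|\leq(1+\eps)^2\eps k_0\leq3\eps k_0.
\end{equation}

Next consider only the end item and the frequent components. Restrict their plans to consist of consecutive blocks, each starting with an order of all these items and containing at most $w=q^3$ end-item orders. To obtain such a plan from the optimum, number the elements of $S_0^*$ from zero. Add those numbered $w,2w,\ldots$ to every frequent component. Component $i$ gains fewer than $k_0/w<\eps|S_i^*|$ orders, and no holding cost increases.

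The best restricted plan can be computed exactly. For each block $[a,b)$, enumerate the sets of at most $w$ end-item orders that contain $a$. For each set, solve the frequent components independently on that block. A shortest path over the blocks completes the computation in $T^{O(w)}|I|^{O(1)}$ time.

Finally, add $\bigcup_jA_j$ to the end item's schedule. The resulting family is nested. By~\eqref{eq:rare}, this step costs at most $3\eps K_0k_0$. The component costs have contributed an excess of at most $\eps$ times their optimal total, which proves the bound.
\end{proof}

\subsection{Effective ratios and a lower bound}
In a deeper tree, an item's own ratio $K_i/h_i$ need not indicate how often it orders. We use the clustering familiar from stationary models \citep{maxwell1985,roundy1993}. It is the decomposition of \citet{sidney1975}, which is computable in polynomial time \citep{lawler1978}.

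Call a set of remaining items \emph{closed} if it contains the successor of each member, whenever that successor remains. Repeatedly remove a nonempty closed set $C$ that minimizes $\sum_{i\in C}K_i/\sum_{i\in C}h_i$, and assign this ratio as $\rho_i$ to all its members. Define
\[
 \nu(\rho)=\min_S\bigl\{|S|+H(S)/\rho\bigr\},\qquad\nu_i=\nu(\rho_i).
\]
The function $\nu$ is nonincreasing and takes values in $[1,T]$.

\begin{lemma}[Cluster inequalities]\label{lem:cluster}
We have $\nu_i\leq\nu_{\sigma(i)}$ for $i\geq1$, and
\begin{equation}\label{eq:cluster}
 \sum_i\rho_ih_i|S_i^*|\leq\sum_iK_i|S_i^*|,\qquad\sum_iK_i\nu_i\leq\OPT.
\end{equation}
\end{lemma}
\begin{proof}
Successive ratios are nondecreasing. Otherwise the union of two consecutive removed sets would have been a better first choice. An item is removed no earlier than its successor, so $\rho_i\geq\rho_{\sigma(i)}$. This proves the first claim.

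Fix a removed set $C$ with ratio $\rho$. The numbers $K_i-\rho h_i$ sum to zero on $C$ and have a nonnegative sum on each closed subset of $C$. If $f(i)\leq f(\sigma(i))$ for all $i\geq1$, every superlevel set of $f$ within $C$ is closed. Summing over these sets gives
\[
 \sum_{i\in C}(K_i-\rho h_i)f(i)\geq0.
\]
The choice $f(i)=|S_i^*|$ yields the first inequality in~\eqref{eq:cluster}. The choice $f(i)=-H(S_i^*)$ yields $\sum_ih_iH(S_i^*)\geq\sum_i(K_i/\rho_i)H(S_i^*)$. Hence
\[
 \OPT\geq\sum_iK_i\bigl(|S_i^*|+H(S_i^*)/\rho_i\bigr)\geq\sum_iK_i\nu_i.\qedhere
\]
\end{proof}

\subsection{A sparse set of candidate periods}
For a schedule $Z$, let $Z^-(S)=\{Z^-(s):s\in S\}$. This rounding preserves inclusion and never increases the number of orders. Call $Z$ a \emph{$\rho$-net} if every schedule $S$ satisfies
\begin{equation}\label{eq:net}
 H(Z^-(S))\leq(1+\eps)H(S)+\eps\rho|S|.
\end{equation}
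The construction below uses geometric grids, as do coresets for $k$-median clustering \citep{harpeled2004}.

\begin{lemma}[Net size]\label{lem:net}
For every rational $\rho>0$, a $\rho$-net with at most $\Lambda\nu(\rho)$ periods can be computed in polynomial time, where
\begin{enumerate}[label=(\roman*)]
\item $\Lambda=q(1+\lceil q\log_2T\rceil)$ for arbitrary demand;
\item $\Lambda=\lceil2q\sqrt\kappa\,\rceil$ if $0<\underline d\leq d_t\leq\kappa\underline d$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Divide the horizon greedily into cells. A cell starting at $b$ ends just before the first $b'$ with
\[
 \sum_{b<t\leq b'}d_t(t-b)>\eps\rho,
\]
and $b'=T$ if there is no such period. Serving the whole cell $[b,b')$ from $b$ contributes at most $\eps\rho$ to $H$.

Let $\bar S$ attain $\nu(\rho)$. For each cell except the last, the interval $(b,b']$ either contains an order of $\bar S$ or contributes more than $\eps\rho$ to $H(\bar S)$. These intervals are disjoint and omit period zero. There are consequently at most $|\bar S|+H(\bar S)/(\eps\rho)\leq q\nu(\rho)$ cells.

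For each cell, put $b$ into $Z$, together with every period $b'-\lfloor(1+\eps)^j\rfloor$, $j\geq0$, that lies in the cell. Since $(1+\eps)^q\geq2$, the size bound follows. For each integer $z\geq1$, some $\lfloor(1+\eps)^j\rfloor$ lies in $[z,(1+\eps)z]$. Thus every $s\in[b,b')$ satisfies
\[
 b\leq Z^-(s),\qquad s-Z^-(s)\leq\eps(b'-s).
\]
Consider the demand in period $t$, with $s=S^-(t)\in[b,b')$. If $t\geq b'$, then $t-Z^-(s)\leq(1+\eps)(t-s)$. If $t<b'$, then $t-Z^-(s)\leq t-b$. Demands of the second kind contribute at most $\eps\rho$ per cell, and occur only in cells that contain an order of $S$. This proves~\eqref{eq:net}.

(ii) Put $\omega=\sqrt{\rho/\underline d}$ and $z=\lfloor\eps\omega/\sqrt\kappa\rfloor$. Let $Z$ consist of the multiples of $z+1$ in the horizon. An order $s$ moves by at most $z$. For $t-s\geq qz$, the holding time grows by a factor of at most $1+\eps$. The other demands served by $s$ add at most $qz\cdot\kappa\underline d\cdot z\leq\eps\rho$. This proves~\eqref{eq:net}.

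If $\omega\geq2$, then~\eqref{eq:table} gives
\[
 \nu(\rho)\geq\min_{k>0}\Bigl\{k+\frac{T^2}{2\omega^2k}\Bigr\}-\frac{T}{2\omega^2}\geq\frac T\omega.
\]
Monotonicity of $\nu$ extends this to $\nu(\rho)\geq T/\max\{2,\omega\}$ for all $\rho$. Also $z+1\geq\eps\max\{2,\omega\}/\sqrt\kappa$. Hence $|Z|\leq1+q\sqrt\kappa\,\nu(\rho)\leq\Lambda\nu(\rho)$.
\end{proof}

\subsection{Groups and boundary periods}
Take $\Lambda$ from Lemma~\ref{lem:net}, and set
\[
 \Gamma=q\Lambda,\qquad w=\Gamma^{q+1},\qquad\lambda_i=\lfloor\log_\Gamma\nu_i\rfloor.
\]
We call $\lambda_i$ the \emph{class} of item $i$. By Lemma~\ref{lem:cluster}, $0\leq\lambda_i\leq\lambda_{\sigma(i)}$. Classes are grouped by the shifting technique of \citet{hochbaum1985}.

Fix a shift $a\in\{0,\ldots,q-1\}$. For each integer $c\equiv a\pmod q$, \emph{group $c$} consists of the items with $c\leq\lambda_i\leq c+q$. A member is \emph{full} if $\lambda_i<c+q$, and \emph{setup-only} otherwise. Discard groups without a full member. Each item is full in exactly one group. It can be setup-only in one further group, and only if $\lambda_i\equiv a\pmod q$.

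Let $\bar\rho_c$ be the least $\rho_i$ among the full members of group $c$, and let $Z_c$ be the $\bar\rho_c$-net of Lemma~\ref{lem:net}. Number its periods from zero in increasing order. Those numbered $0,w,2w,\ldots$ form the set $B_c$ of \emph{boundary periods}. Since $\nu(\bar\rho_c)<\Gamma^{c+q}$,
\begin{equation}\label{eq:sizes}
 |Z_c|\leq\Lambda\Gamma^{c+q},\qquad|B_c\setminus\{0\}|\leq\eps\Gamma^c.
\end{equation}
The \emph{group problem} chooses sets $B_c\subseteq S_i^c\subseteq Z_c$ for all members. It requires $S_i^c\subseteq S_{\sigma(i)}^c$ when both items are members, and minimizes
\begin{equation}\label{eq:group}
 \sum_{i\text{ member}}K_i|S_i^c|+\sum_{i\text{ full}}h_iH(S_i^c).
\end{equation}

\begin{lemma}[Exact group solution]\label{lem:group}
A group problem can be solved exactly in $3^w|I|^{O(1)}$ time.
\end{lemma}
\begin{proof}
Every member orders in every boundary period. The objective and constraints therefore separate over the intervals that begin at successive boundary periods. Such an interval contains at most $w$ periods of $Z_c$. For a subset $A$ of these periods that includes the initial one, let $e_i(A)$ be member $i$'s cost on the interval. Evaluate
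\[
 f_i(A)=e_i(A)+\sum_{\substack{j\text{ member}\\\sigma(j)=i}}\ \min_{A'\subseteq A}f_j(A')
\]
from the leaves of the group's forest, where $A'$ also includes the initial period. Then minimize over $A$ at each root. There are at most $3^w$ pairs $A'\subseteq A$.
\end{proof}

\subsection{Combination, correctness, and complexity}
\begin{algorithm}[t]
\caption{Approximate lot sizing in an assembly tree}\label{alg:main}
\begin{algorithmic}[1]
\Require An instance satisfying Assumption~\ref{ass:cost} and an integer $q\geq2$
\Ensure A nested family of schedules
\State Compute all $\rho_i$, $\nu_i$, and classes $\lambda_i$
\For{$a=0,\ldots,q-1$}
 \State Form the groups, their nets $Z_c$, and their boundary periods $B_c$
 \State Solve each group problem by Lemma~\ref{lem:group}
 \State For each item $i$, let $S_i$ be the union of its sets $S_i^c$ and of all nets $Z_c$ with $c+q<\lambda_i$
\EndFor
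\State \Return the cheapest of the $q$ families $(S_i)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Schemes for arbitrary trees]\label{thm:tree}
Algorithm~\ref{alg:main} returns a nested family of cost at most $(1+6\eps)\OPT$. Its running time is
\begin{align*}
 &2^{(q\log(T+2))^{O(q)}}\,|I|^{O(1)}&&\text{for arbitrary demand},\\
 &2^{(q\kappa)^{O(q)}}\,|I|^{O(1)}&&\text{if all demands are positive and within a ratio $\kappa$}.
\end{align*}
\end{theorem}
\begin{proof}
\emph{Feasibility.} Let $j=\sigma(i)$, so $\lambda_i\leq\lambda_j$. Every whole net added to $S_i$ is also added to $S_j$. Suppose $i$ belongs to group $c$. If $j$ also belongs to it, then $S_i^c\subseteq S_j^c$. Otherwise $\lambda_j>c+q$, and $S_i^c\subseteq Z_c\subseteq S_j$. The family is therefore nested.

\emph{Cost of the groups.} The sets $Z_c^-(S_i^*)\cup B_c$ are feasible for group $c$. By~\eqref{eq:sizes}, the boundary periods cost a member at most $\eps K_i\Gamma^c\leq\eps K_i\nu_i$. Each item belongs to at most two groups. By~\eqref{eq:cluster}, all boundary periods together cost at most $2\eps\,\OPT$.

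For a full member, $\bar\rho_c\leq\rho_i$. By~\eqref{eq:net}, its remaining cost is at most
\[
 K_i|S_i^*|+(1+\eps)h_iH(S_i^*)+\eps\rho_ih_i|S_i^*|.
\]
Each item is full once, so~\eqref{eq:cluster} bounds the sum of these terms by $(1+\eps)\OPT$. The remaining costs of setup-only members sum to at most
\[
 \sum_{i:\ \lambda_i\equiv a\ (\mathrm{mod}\ q)}K_i|S_i^*|.
\]
For some shift $a$, this is at most $\eps\,\OPT$. For that shift, the optimal group values total at most $(1+4\eps)\OPT$.

\emph{Cost of the combination.} The set $S_i$ contains the schedule from the group where $i$ is full, so its holding cost is no greater than the amount charged there. Its orders from group solutions are also paid for in~\eqref{eq:group}. By~\eqref{eq:sizes}, the number of orders it receives from whole nets is at most
\[
 \sum_{c:\ c+q<\lambda_i}\Lambda\Gamma^{c+q}\leq2\Lambda\Gamma^{\lambda_i-1}\leq2\eps\nu_i.
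\]
These orders add at most $2\eps\,\OPT$ in total, which proves the guarantee.

\emph{Running time.} There are $q$ shifts and at most $N+1$ groups per shift. Apply Lemma~\ref{lem:group} with $w=(q\Lambda)^{q+1}$ and the two values of $\Lambda$ in Lemma~\ref{lem:net}.
\end{proof}

\section{Special cases and scope}\label{sec:special}
Table~\ref{tab:summary} collects the results. Theorem~\ref{thm:hard} applies to every row, because all of them include two-level systems with unit demand.

\begin{table}[ht]
\centering\small
\caption{Assembly systems with stationary costs. Each case is strongly NP-hard and has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$.}\label{tab:summary}
\begin{tabular}{@{}llll@{}}
\toprule
Structure & Demand & Approximation scheme & Result\\
\midrule
Two levels & Arbitrary & Polynomial & Theorem~\ref{thm:two}\\
Any tree & Within a fixed ratio & Efficient polynomial & Theorem~\ref{thm:tree}\\
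Any tree & Arbitrary & Quasi-polynomial & Theorem~\ref{thm:tree}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Joint replenishment with constant demand}
With two levels and $h_0=0$, expression~\eqref{eq:nested} is the joint replenishment objective for items that share one demand sequence. The joint ordering cost is $K_0$. The proof of Theorem~\ref{thm:hard} uses $h_0$ only through $0\leq h_0H(S_0)<T^2$, so it remains valid. Finite-horizon joint replenishment is therefore strongly NP-hard with constant demand and stationary costs, even when $T$ is written in unary. In particular, the scheme of \citet{nonner2013} cannot be made fully polynomial unless $\mathrm P=\mathrm{NP}$. Theorem~\ref{thm:two} also permits $h_0=0$, and covers item demands proportional to any common sequence.

\subsection{Time-varying costs and other product structures}
Hardness passes to every model that contains the two-level stationary case. Examples include assembly systems with time-varying setup or holding costs, concave production costs, capacities, or general acyclic bills of materials. The approximation schemes do not extend automatically, since they rely on all items sharing the function $H$.

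\subsection{Limits of the result}
The polynomial in the reduction has a large degree, which we have not tried to reduce. The reduction concerns worst-case complexity and says little about instances of practical size. The approximation schemes are likewise theoretical, and no computational results are claimed. For arbitrary trees with arbitrary demand, our scheme is quasi-polynomial. This rules out APX-hardness unless NP has quasi-polynomial algorithms, but does not decide whether a polynomial scheme exists.

\section{Conclusions}\label{sec:conclusion}
Uncapacitated lot sizing in assembly systems is strongly NP-hard, even when neither costs nor demand change over time. Batching prefix and suffix states at a designated period identifies the source of the difficulty. Components can share a setup only at equal fractions of their order sequences, so the cost of coordinating them depends on the common divisors of their order counts.

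Forcing a few common boundary periods removes this difficulty at small relative cost. For two levels, and for arbitrary trees with demands within a fixed ratio, the resulting polynomial schemes cannot be improved to fully polynomial ones unless $\mathrm P=\mathrm{NP}$. A polynomial scheme for arbitrary trees and demand remains open, as does the best approximation ratio under item-specific time-varying costs.

\end{document}
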